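\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{A Short Construction of Piecewise Visual, Linearly Connected Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}

\begin{document}
\maketitle

\begin{abstract}
Suppose a relatively hyperbolic group $(G,\mathcal P)$ splits over parabolic subgroups, and the boundaries of the vertex groups are locally connected continua without cut points. A theorem of Haulmark and Mihalik asserts that $\partial(G,\mathcal P)$ has a linearly connected metric that agrees with a given visual metric on the limit set of every vertex stabilizer. We give a short proof, based on a single estimate in a horoball. The original statement needs a correction: it can fail when an edge group is badly distorted in a peripheral subgroup. We find the condition on the edge groups that is necessary and sufficient, and so prove the theorem in every case where it is true.
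\end{abstract}

\section{Introduction}\label{Intro}

We prove the main theorem of M. Haulmark and M. Mihalik \cite[Theorem 1.1]{HM} in the following form. A metric on $\partial(G,\mathcal P)$ is called {\it piecewise visual} if it induces the usual topology and agrees with the given visual metric on the limit set of each coset of each vertex group.

\begin{theorem}\label{main}
Suppose:

1) $G$ is hyperbolic relative to a finite family $\mathcal P$ of finitely generated subgroups, and is the fundamental group of a finite graph of groups $\mathcal A$ whose vertex and edge groups are infinite and finitely generated.

2) Every member of $\mathcal P$ occurs among the vertex and edge groups of $\mathcal A$.

3) Every vertex group $H\notin\mathcal P$ is hyperbolic relative to the family $\mathcal P_H$ of its adjacent edge groups, each of these lies in a member of $\mathcal P$, and $\partial(H,\mathcal P_H)$ is connected, locally connected and without cut points.

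Let $d_V$ be a visual metric on $\partial(G,\mathcal P)$. Then there are a piecewise visual metric $d_L$ and a constant $N$ with
$$d_V\leq d_L\leq N\sqrt{d_V},$$
and the following are equivalent:

(a) $d_L$ is linearly connected.

(b) Some piecewise visual metric is linearly connected.

(c) For each non-parabolic vertex group $H$, each $C\in\mathcal P_H$ is linearly connected in the member of $\mathcal P$ that contains it.
\end{theorem}

Condition (c) uses the following notion, in which $|\cdot|_P$ is word length in $P$.

\begin{definition}\label{LCin}
Let $C\leq P$ be finitely generated groups. Then $C$ is {\rm linearly connected in $P$} if for some $K$, every $c\in C$ is joined to $1$ by a path in the Cayley graph of $C$ whose vertices $u$ all satisfy $|u|_P\leq K|c|_P$.
\end{definition}

Changing generating sets only changes $K$. If $C$ is undistorted in $P$, then geodesics of $C$ are paths of the required kind.

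\begin{corollary}\label{mainCor}
Suppose 1)--3) hold and each edge group is undistorted in the peripheral subgroup containing it. Then $d_L$ is a piecewise visual, linearly connected metric. In particular this is so if the edge groups belong to $\mathcal P$, or if the members of $\mathcal P$ are virtually abelian.
\end{corollary}

Theorem 1.1 of \cite{HM} asserts (b) under hypotheses 1)--3) and the connectedness of $\partial(G,\mathcal P)$, with no condition like (c). {\it In that generality the assertion is false}; Example \ref{ex} is a counterexample. The argument of \cite{HM} relies on Theorem 6.1 of that paper, which assumes that the cusped space of a vertex group embeds quasi-isometrically in the cusped space of $G$. This assumption forces the adjacent edge groups to be undistorted (Remark \ref{QI}). So Theorem \ref{main} covers every case that the original argument reaches, and also every other case in which the conclusion holds. Connectedness of $\partial(G,\mathcal P)$ follows from 1)--3), and we do not assume it.

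M. Bonk and B. Kleiner \cite{BK} showed that a connected boundary of a hyperbolic group is linearly connected. J. Mackay and A. Sisto \cite[Proposition 5.2]{MS} extended this to connected, locally connected boundaries of relatively hyperbolic groups with no cut points. D. Groves, P. Ha\"issinsky, J. Manning, D. Osajda, A. Sisto and G. Walsh \cite[Proposition 5.7]{Drill} showed that a cut point prevents a visual metric from being linearly connected, which is why a new metric is needed.

The metric $d_L$ is that of \cite{HM}: one adds the visual distances between successive cut points separating two given points. The concatenation of paths in \S\ref{Proof} also comes from there. The long part of \cite{HM}, its Sections 7 and 8, shows that these sums converge and are $O(d_V^{1/4})$, by a case analysis of the positions of horoballs relative to an ideal triangle. We replace it by one observation. If a geodesic ray to $x$ crosses an edge of the Bass-Serre tree at time $t$, then the cut point of that edge is within $O(a^{-t/2})$ of $x$, where $a$ is the parameter of $d_V$. Summing a geometric series then gives convergence and the bound $N\sqrt{d_V}$ together.

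It remains to find paths in the limit sets of the vertex stabilizers. One compactness argument does this for all translates of a limit set at once. It takes the place of the Mackay-Sisto theorem, of the transfer along a quasi-isometric embedding in \cite[Section 6]{HM}, and of the comparison of cosets in \cite[Section 7]{HM}. It borrows from \cite{BK} the idea of rescaling by the group, and from \cite{MS} the idea of following the Cayley graph of a parabolic subgroup near its fixed point. The way a splitting divides up the boundary is well known from work of B. Bowditch \cite{Bow01} and F. Dahmani \cite{Dah}; see also \cite{GL} and \cite{HH} for maps to the tree and the resulting halfspaces. We prove the few facts of this kind that we use.

Notation and the horoball estimate are in \S\ref{Cusped}. In \S\ref{Tree} we relate the boundary to the Bass-Serre tree, and in \S\ref{Metric} we define $d_L$ and compare it with $d_V$. Limit sets of vertex groups are treated in \S\ref{Limit}. Theorem \ref{main} is proved in \S\ref{Proof}, and \S\ref{Ex} contains the counterexample.

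\section{Inner Products and Cusped Spaces}\label{Cusped}

As in \cite{HM}, we work in the cusped space $X$ of D. Groves and J. Manning \cite{GM}. Take a Cayley graph of $G$ whose finite generating set contains generators for each $P\in\mathcal P$. To each coset $gP$ attach a {\it horoball}. This is a graph with vertices $(h,k)$, for $h\in gP$ and integers $k\geq0$, where $(h,0)=h$. A vertical edge joins $(h,k)$ to $(h,k+1)$, and a horizontal edge joins $(h,k)$ to $(h',k)$ when $0<|h^{-1}h'|_P\leq 2^k$. We call $k$ the {\it depth}. The resulting graph $(X,d)$ is proper and hyperbolic, $G$ acts on it by isometries, and $\partial X=\partial(G,\mathcal P)$. Let $\ast$ be the identity vertex and $\overline X=X\cup\partial X$. The {\it limit set} of a subset of $X$ is its set of accumulation points in $\partial X$.

The vertical rays of the horoball on $gP$ are geodesics. They converge to a common point, the {\it center} of the horoball, whose stabilizer is $gPg^{-1}$. A subgroup of $G$ is {\it parabolic} if it is infinite and lies in some $gPg^{-1}$.

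We write $s\approx t$ for $s=t+O(1)$. The implied constants may depend on groups, spaces and sets that have been fixed, but not on the points, group elements or indices that vary.

The inner product $(x.y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$ extends to $x,y\in\overline X$, and we abbreviate $(x.y)_\ast$ to $(x.y)$. We use the following standard facts (see \cite[III.H]{BH}). A sequence $x_n$ converges to $x\in\partial X$ exactly when $(x_n.x)_o\to\infty$, and $(x.y)_o$ is bounded as $x$ and $y$ range over disjoint compact subsets of $\overline X$. There is a constant $\delta$ such that for $x,y,z\in\overline X$ and $o,b\in X$:
\begin{gather}
(x.y)_o\geq\min\{(x.z)_o,(z.y)_o\}-\delta,\label{hyp}\\
(x.y)_b\approx(x.y)_o+d(o,b)-(x.b)_o-(y.b)_o.\label{base}
\end{gather}
For $x,y\in X$, formula (\ref{base}) is an exact identity, checked by expanding both sides. If $\rho$ is a geodesic ray from $\ast$ to $x$, then (\ref{hyp}) gives
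\begin{equation}\label{ray}
(z.\rho(t))\approx\min\{(z.x),t\}.
\end{equation}

A metric $d_V$ on $\partial X$ is {\it visual}, with parameter $a>1$, if $d_V(x,y)$ is within a bounded factor of $a^{-(x.y)}$. A metric space is {\it linearly connected} if any two points are joined by a path whose diameter is at most a fixed multiple of their distance. So a set $Z\subset\partial X$ is linearly connected under $d_V$ exactly when, for some $K$, any $x,y\in Z$ are joined by a path in $Z$ whose points $z$ satisfy
\begin{equation}\label{LC}
(x.z)\geq(x.y)-K.
\end{equation}
The multiple is then bounded in terms of $K$ and $d_V$.

For $w\in P\in\mathcal P$, put $\|w\|=\log_2(1+|w|_P)$. Two sufficiently deep vertices of a horoball are joined by a geodesic of $X$ made of at most two vertical segments and at most three horizontal edges \cite[Lemmas 3.10 and 3.26]{GM}. Hence $d(\ast,w)\approx2\|w\|$.

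\begin{lemma}\label{half}
If $w$ is a vertex of a horoball with center $p$, then
$$(w.p)\geq\tfrac12d(\ast,w)-O(1).$$
If the horoball is the one on $P$ and $w\in P$, then $(w.p)\approx\frac12d(\ast,w)\approx\|w\|$.
\end{lemma}
\begin{proof}
Let $w_k$ be the vertex $k$ steps from $w$ along its vertical ray to $p$. It has depth at least $k$, so $d(\ast,w_k)\geq k=d(w,w_k)$, and $(w.w_k)\geq\frac12d(\ast,w)$. In the second situation we also have $d(\ast,w_k)\leq k+1$ for large $k$. Let $k\to\infty$.
\end{proof}

In particular, the limit set of a horoball is its center, and the limit set of a parabolic subgroup is the center that it fixes.

\section{The Bass-Serre Tree and the Boundary}\label{Tree}

From now on we assume 1)--3). Subdivide edges of $\mathcal A$ as needed so that every $P\in\mathcal P$ is the stabilizer of a vertex $v_P$ of the Bass-Serre tree $T$. Write $G_v$ and $G_e$ for the stabilizers of a vertex $v$ and an edge $e$, and $Z_v$ for the limit set of $G_v$. The sets $Z_v$ include the limit sets of all cosets of vertex groups. Each $G_e$ is parabolic, so its limit set is a single point $p_e$. If $v$ is an endpoint of $e$, then $p_e\in Z_v$.

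Define an equivariant map $\pi:X\to T$ as follows. Fix a vertex $v_0$ and send $g\in G$ to $gv_0$. Send the part of the horoball on $gP$ of depth at least $1$ to $gv_P$. The remaining edges form a subgraph $X_1$ on which $G$ acts freely and cocompactly. Map them equivariantly, at constant speed, to edge paths, and let one of these paths visit every orbit of edges of $T$. Then $\pi$ is onto and is $L$-Lipschitz for some $L\geq1$. Let $W_v=\pi^{-1}(v)$, and let $W_e\subset X_1$ be the preimage of the midpoint of $e$.

\begin{lemma}\label{fibers}
The group $G_e$ acts cocompactly on $W_e$. The limit set of $W_v$ is $Z_v$, and if $G_v$ is not parabolic then it acts cocompactly on $W_v$.
\end{lemma}
\begin{proof}
Write $X_1=GD$ with $D$ a finite graph. The orbit of a point $q\in T$ meets $\pi(D)$ in a finite set, so the elements $g$ with $q\in\pi(gD)$ lie in finitely many cosets $G_qg$. Hence $G_q$ acts cocompactly on $\pi^{-1}(q)\cap X_1$. The rest of $\pi^{-1}(q)$ is empty unless $q=gv_P$. In that case it lies in the horoball on $gP$, whose limit set is that of $G_q=gPg^{-1}$.
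\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{key}
There is a constant $R$ such that for all edges $e$, all $w\in W_e$ and all $x\in\partial X$:
$$d_V(x,p_e)\leq R\,a^{-(x.w)/2}.$$
\end{lemma}
\begin{proof}
The group $G_e$ preserves the horoball with center $p_e$ and acts cocompactly on $W_e$. As there are finitely many orbits of edges, $w$ is uniformly close to that horoball. By Lemma \ref{half},
$$(w.p_e)\geq\tfrac12d(\ast,w)-O(1)\geq\tfrac12(x.w)-O(1).$$
Now (\ref{hyp}) gives $(x.p_e)\geq\frac12(x.w)-O(1)$.
\end{proof}

The midpoint of $e$ cuts $T$ into two halves. Call the limit sets of their preimages the two {\it sides} of $e$. They are closed sets that cover $\partial X$.

\begin{lemma}\label{sides}
No point other than $p_e$ lies in both sides of $e$.
\end{lemma}
\begin{proof}
Suppose $u_n\to x$ and $u_n'\to x$, where $\pi(u_n)$ and $\pi(u_n')$ lie in opposite halves. A geodesic from $u_n$ to $u_n'$ contains a point $w_n\in W_e$. Since $(w_n.u_n)\geq(u_n'.u_n)\to\infty$, we have $w_n\to x$. By Lemma \ref{key}, $x=p_e$.
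\end{proof}

For each $x\in\partial X$, fix a geodesic ray $\rho_x$ from $\ast$ to $x$. {\it This ray meets each $W_e$ in a bounded set.} For $x\neq p_e$ this follows from Lemma \ref{key}. For $x=p_e$ the ray is asymptotic to a vertical ray, so it eventually leaves $X_1$.

Thus the edge path $\pi\rho_x$ crosses each edge of $T$ only finitely often. So it either converges to an end of $T$, or visits exactly one vertex at arbitrarily large times. Call this end or vertex $\tau(x)$. For every edge $e$, the point $x$ lies in the side of $e$ determined by $\tau(x)$.

\begin{lemma}\label{address}
Let $x\in\partial X$.

(i) If $\tau(x)$ is a vertex $v$, then $x\in Z_v$.

(ii) If $\tau(x)$ is an end, then $p_e\to x$ as $e$ moves along a ray to $\tau(x)$.

(iii) If $x\in Z_v$ and $e$ separates $v$ from $\tau(x)$, then $x=p_e$.
\end{lemma}
\begin{proof}
In (i), $x$ is in the limit set of $W_v$, which is $Z_v$. In (ii), $\pi\rho_x$ crosses all but finitely many of these edges, at times tending to infinity, and Lemma \ref{key} applies. In (iii), $x$ is in the limit set of $W_v$, so it lies in both sides of $e$.
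\end{proof}

\section{The Piecewise Visual Metric}\label{Metric}

\begin{definition}\label{dL}
For a vertex $v$, define $r_v:\partial X\to Z_v$ as follows. If $\tau(x)=v$, then $r_v(x)=x$. Otherwise $r_v(x)=p_e$, where $e$ is the first edge from $v$ toward $\tau(x)$. Summing over all vertices of $T$, put
$$d_L(x,y)=\sum_v d_V(r_v(x),r_v(y)).$$
\end{definition}

Symmetry and the triangle inequality hold term by term.

\begin{lemma}\label{agree}
The map $r_v$ is the identity on $Z_v$, and $d_L=d_V$ on $Z_v$.
\end{lemma}
\begin{proof}
The first statement is Lemma \ref{address}(iii). For the second, let $u\neq v$ and let $f$ be the first edge from $u$ toward $v$. It suffices to show that $r_u(x)=p_f$ for all $x\in Z_v$. If $f$ separates $u$ from $\tau(x)$, this is the definition. Otherwise $f$ separates $v$ from $\tau(x)$. Then $x=p_f\in Z_u$, and $r_u(x)=x=p_f$.
\end{proof}

Let $x\neq y$. By Lemma \ref{address}(ii), $\tau(x)$ and $\tau(y)$ are not the same end. Let $\ldots,e_i,e_{i+1},\ldots$ be the edges, in order, of the geodesic from $\tau(x)$ to $\tau(y)$. This geodesic may be a point, a segment, a ray or a line. The {\it chain} from $x$ to $y$ is the sequence of points $p_{e_i}$, preceded by $x$ if $\tau(x)$ is a vertex, and followed by $y$ if $\tau(y)$ is a vertex. In an infinite direction the chain converges to $x$ or to $y$, by Lemma \ref{address}(ii).

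The pairs of consecutive terms of the chain are the pairs $r_v(x),r_v(y)$ for $v$ on the geodesic. For all other $v$ we have $r_v(x)=r_v(y)$. Hence {\it $d_L(x,y)$ is the sum of the $d_V$-distances between consecutive terms of the chain.}

\begin{theorem}\label{compare}
There is a constant $N$ such that $d_V\leq d_L\leq N\sqrt{d_V}$. Consequently $d_L$ is a piecewise visual metric.
\end{theorem}
\begin{proof}
Let $x\neq y$. The lower bound is the triangle inequality along the chain.

For the upper bound put $m=(x.y)$, so that $d(\rho_x(m),\rho_y(m))=O(1)$. Let $\sigma:\mathbb R\to X$ be the unit speed path that runs backward along $\rho_x$ to $\sigma(0)=\rho_x(m)$, follows a geodesic to $\rho_y(m)$, and continues along $\rho_y$. Put $z(t)=x$ for $t\leq0$ and $z(t)=y$ for $t>0$. Then
$$(z(t).\sigma(t))\geq m+|t|-O(1).$$
Let $t_i$ be the last time at which $\sigma$ is in $W_{e_i}$. After that time $\pi\sigma$ stays beyond the midpoint of $e_i$, so the $t_i$ increase with $i$. As $\pi$ is $L$-Lipschitz, $t_{i+1}-t_i\geq1/L$. By Lemma \ref{key},
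$$\sum_i d_V(p_{e_i},z(t_i))\leq O(1)\,a^{-m/2}\sum_i a^{-|t_i|/2}\leq O(1)\,a^{-m/2}\sum_{j=0}^\infty a^{-j/(2L)}.$$
Replace each term $p_{e_i}$ of the chain by $z(t_i)$. The new sequence consists of copies of $x$ followed by copies of $y$, so its consecutive distances add up to at most $d_V(x,y)$. Each term has at most two neighbors. Therefore
$$d_L(x,y)\leq d_V(x,y)+2\sum_i d_V(p_{e_i},z(t_i))=O(a^{-m/2}).$$
This is the upper bound. So $d_L$ is a metric with the same topology as $d_V$, and it is piecewise visual by Lemma \ref{agree}.
\end{proof}

\section{Linearly Connected Limit Sets}\label{Limit}

In this section $v$ is a vertex whose stabilizer $H$ is not parabolic, and $Z=Z_v$. Hypothesis 3) applies to $H$, after conjugation.

We first identify $Z$, using three known results. When a relatively hyperbolic group splits as a finite graph of groups with parabolic edge groups and elliptic peripheral subgroups, the vertex groups are relatively quasiconvex \cite[Proposition 3.4]{GL}. A relatively quasiconvex subgroup acts geometrically finitely on its limit set, and its maximal parabolic subgroups are its infinite intersections with the groups $gPg^{-1}$ \cite[(QC-1) and Theorem 9.1]{Hru}. Finally, such a limit set is equivariantly homeomorphic to the boundary of the subgroup relative to those intersections \cite{Bow12,Yam}.

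\begin{lemma}\label{top}
The set $Z$ is equivariantly homeomorphic to $\partial(H,\mathcal P_H)$. It is path connected, and:

(i) For each $b\in Z$, each compact subset of $Z-\{b\}$ lies in an open path connected subset of $Z$ whose closure misses $b$.

(ii) For each edge $e$ at $v$, the group $G_e$ acts cocompactly on $Z-\{p_e\}$.
\end{lemma}
\begin{proof}
We must check that the infinite groups $H\cap gPg^{-1}$ are the stabilizers of the edges at $v$. Such a group lies in $G_f$, where $f$ is the first edge from $v$ toward $gv_P$. Then $p_f$ is the center fixed by $gPg^{-1}$, so $H\cap gPg^{-1}=G_f$. Conversely, the stabilizer of any edge at $v$ is parabolic, so it lies in one of these groups $G_f$. Both are maximal parabolic subgroups for $(H,\mathcal P_H)$, so they are equal.

This gives the homeomorphism. It also gives (ii), since the parabolic points of a geometrically finite action are bounded. By 3), $Z$ is a Peano continuum, so it is path connected and locally path connected. The open set $Z-\{b\}$ is connected, hence path connected. Fix a point in it. As $\epsilon\to0$, the path components of that point in $\{z\in Z:d_V(z,b)>\epsilon\}$ form an increasing open cover of $Z-\{b\}$. This gives (i).
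\end{proof}

Let $e$ be an edge at $v$, and put $C=G_e$ and $p=p_e$. For the next two lemmas, translate $v$ and $e$ so that $C\leq P\in\mathcal P$. By Lemma \ref{top} there is an open path connected set $F\subset Z$, whose closure misses $p$, with $CF=Z-\{p\}$. We have
\begin{equation}\label{height}
(z.p)\approx\|c\|\qquad\hbox{for }c\in C\hbox{ and }z\in cF.
\end{equation}
To see this, write $z=cz_0$. The compact sets $\overline F$ and $P\cup\{p\}$ are disjoint, so $(z_0.p)$ and $(z_0.c^{-1})$ are bounded. By (\ref{base}) and Lemma \ref{half},
$$(z.p)=(z_0.p)_{c^{-1}}\approx d(\ast,c^{-1})-(p.c^{-1})\approx\|c\|.$$

Let $\Gamma$ be the graph with vertex set $C$ in which distinct $u$ and $u'$ are adjacent when $uF$ meets $u'F$. It is locally finite by (\ref{height}), and connected because $Z-\{p\}$ is. So $\Gamma$ is a Cayley graph of $C$. Along a path in $\Gamma$, the union of the sets $uF$ is path connected. Conversely, the elements $u$ for which $uF$ meets a given path in $Z-\{p\}$ span a connected subgraph of $\Gamma$.

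\begin{lemma}\label{nec}
If $Z$ is linearly connected under $d_V$, then $C$ is linearly connected in $P$.
\end{lemma}
\begin{proof}
Given $c\in C$, take distinct points $x\in F$ and $y\in cF$. Take $h\in C$ with $(h.p)$ much larger than $\|c\|$. By (\ref{hyp}) and (\ref{height}), $(x.h)\approx0$ and $(y.h)\approx\|c\|$.

Since $hZ=Z$, condition (\ref{LC}) also holds with base point $h$. By (\ref{base}), the points $z$ of the resulting path from $x$ to $y$ satisfy
$$(z.h)\leq(x.z)+\|c\|+O(1).$$
Also $\min\{(x.z),(z.h)\}\leq(x.h)+\delta=O(1)$. Together these give $(z.h)\leq\|c\|+O(1)$. As $(h.p)$ is much larger than this, (\ref{hyp}) gives $(z.p)\leq\|c\|+O(1)$. So the path misses $p$, and by (\ref{height}) it yields a path in $\Gamma$ from $1$ to $c$ on which $\|u\|\leq\|c\|+O(1)$.
\end{proof}

\begin{lemma}\label{cusp}
Suppose $C$ is linearly connected in $P$, and $x,y\in Z-\{p\}$. Then $Z$ contains:

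(i) a path from $x$ to $y$ on which $(z.p)\leq\max\{(x.p),(y.p)\}+O(1)$;

(ii) a path from $x$ to $p$ on which $(z.p)\geq(x.p)-O(1)$.
\end{lemma}
\begin{proof}
Let $x\in cF$ and $y\in c'F$. For (i), join $c$ and $c'$ to $1$ in $\Gamma$ as in Definition \ref{LCin}, and apply (\ref{height}).

In (ii) any path will do if $c=1$, so suppose $c\neq1$. Let $B\subset\Gamma$ be the union of the paths of Definition \ref{LCin} from $1$ to the elements $u\in C$ with $|u|_P\leq|c|_P/(3K)$. Then $B$ is finite and connected. Its vertices have length at most $|c|_P/3$ in $P$, so $B\cap cB=\emptyset$.

An infinite Cayley graph has a geodesic line through each vertex. Choose a geodesic line $\ell$ in $\Gamma$ and integers $i\leq j$ with $\ell(i),\ell(j)\in cB$, making $j-i$ as large as possible. If both $\ell(-\infty,i]$ and $\ell[j,\infty)$ met $B$, then the line $c\ell$ would contradict this choice. So one of these tails misses $B$. Go from $c$ to that tail inside $cB$, and then follow the tail. The vertices $u$ of this ray are outside $B$, so $\|u\|\geq\|c\|-O(1)$, and $\|u\|\to\infty$ along the ray. By (\ref{height}), a path from $x$ through the successive sets $uF$ converges to $p$ and satisfies (ii).
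\end{proof}

Choose one edge $e$ from each of the finitely many $H$-orbits of edges at $v$, and a vertical ray $\lambda_e$ to $p_e$ that starts at depth $0$.

\begin{lemma}\label{hull}
Any two distinct points of $Z$ are joined by a geodesic line that lies within a uniform distance of $H\cup\bigcup_eH\lambda_e$.
\end{lemma}
\begin{proof}
Such a line can be obtained as a limit of geodesic segments with endpoints in $W_v$. Let $o$ be a point of one of these segments. If $\pi(o)$ is within $1/2$ of $v$, then $o$ is within $1$ of $W_v$, and so is uniformly close to $H$ by Lemma \ref{fibers}. Otherwise $o$ lies on a subsegment with both endpoints in $W_e$, for an edge $e$ at $v$. After translating by $H$, this is one of the chosen edges. By Lemma \ref{fibers}, the two endpoints are uniformly close to the initial points of two $G_e$-translates of $\lambda_e$. These rays are asymptotic, so by thin triangles $o$ is uniformly close to one of them.
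\end{proof}

\begin{theorem}\label{uniform}
Suppose that for each edge $e$ at $v$, the group $G_e$ is linearly connected in the stabilizer of $p_e$. Then the sets $gZ$, for $g\in G$, are linearly connected under $d_V$ with a common constant.
\end{theorem}
\begin{proof}
We show that there is a $K$ such that for all $b\in X$, any $x,y\in Z$ are joined by a path in $Z$ on which $(x.z)_b\geq(x.y)_b-K$. Taking $b=g^{-1}$ then gives (\ref{LC}) for $gZ$.

Suppose instead that $K=n$ fails for $x_n,y_n,b_n$. On the line from $x_n$ to $y_n$ given by Lemma \ref{hull}, let $o_n$ be a point closest to $b_n$. By thin triangles, the three inner products of pairs from $x_n,y_n,b_n$, based at $o_n$, are bounded. So (\ref{base}) gives
$$(x_n.y_n)_{b_n}-(x_n.z)_{b_n}\leq(z.b_n)_{o_n}+O(1).$$
We therefore have the following property.

\medskip
\noindent$(\dagger)$ {\it The sequences $(x_n.b_n)_{o_n}$ and $(y_n.b_n)_{o_n}$ are bounded, but for every choice of paths $\gamma_n\subset Z$ from $x_n$ to $y_n$, we have $\sup_{z\in\gamma_n}(z.b_n)_{o_n}\to\infty$.}
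\medskip

We pass to subsequences freely. Property $(\dagger)$ persists if we move the $o_n$ a bounded distance, or translate each quadruple $x_n,y_n,b_n,o_n$ by an element of $H$. By (\ref{hyp}), it also persists if we replace $b_n$ by any $b_n'\in\overline X$ with $(b_n.b_n')_{o_n}\to\infty$. In particular we may assume $b_n\in Z$. By Lemma \ref{hull}, two cases remain.

\medskip
\noindent{\bf Case 1.} The sequence $o_n$ is constant.

We may assume that $b_n$ converges to some $b\in Z$, and then that $b_n=b$. All $x_n$ and $y_n$ now lie in one compact subset of $Z-\{b\}$, and Lemma \ref{top}(i) contradicts $(\dagger)$.

\medskip
\noindent{\bf Case 2.} The $o_n$ are vertices tending to infinity along one ray $\lambda_e$.

Translate everything, including $v$, by a fixed element of $G$ so that $\lambda_e$ starts at $\ast$. We are then in the setting of Lemma \ref{cusp}, with $o_n=(1,k_n)$ and $k_n\to\infty$. By (\ref{base}) and (\ref{ray}),
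$$(z.p)_{o_n}\approx\max\{0,(z.p)-k_n\},\qquad(z.\ast)_{o_n}\approx\max\{0,k_n-(z.p)\}.$$

If $(b_n.p)_{o_n}$ is unbounded, we may assume $b_n=p$. Then $(x_n.p)$ and $(y_n.p)$ are at most $k_n+O(1)$, and the paths of Lemma \ref{cusp}(i) contradict $(\dagger)$.

If $(b_n.p)_{o_n}$ is bounded, then by (\ref{height}), $b_n\in c_nF$ for some $c_n\in C$ with $\|c_n\|\leq k_n+O(1)$. A horizontal path of bounded length joins $o_n$ to $c_no_n=(c_n,k_n)$. Moving $o_n$ to $c_no_n$ and translating by $c_n^{-1}$, we may assume $b_n\in F$. Then $(b_n.\ast)_{o_n}\to\infty$, so we may assume $b_n=\ast$. Now $(x_n.p)$ and $(y_n.p)$ are at least $k_n-O(1)$. Joining $x_n$ and $y_n$ to $p$ by Lemma \ref{cusp}(ii) contradicts $(\dagger)$.
\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

\begin{proof} {\bf (Of Theorem \ref{main})}
Theorem \ref{compare} gives the first assertion, and shows that (a) implies (b).

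Assume (c). There are finitely many orbits of vertices, and $Z_v$ is a point when $G_v$ is parabolic. So by Theorem \ref{uniform}, all the $Z_v$ are linearly connected under $d_V$ with one constant $K$. Let $x\neq y$. Join each pair of consecutive terms $r_v(x),r_v(y)$ of the chain from $x$ to $y$ by a path in $Z_v$ of diameter at most $Kd_V(r_v(x),r_v(y))$. By Lemma \ref{agree}, this diameter is the same for $d_V$ and $d_L$. The diameters add up to at most $Kd_L(x,y)$. In an infinite direction they tend to $0$, and the chain converges to $x$ or to $y$. So the concatenation extends to a path from $x$ to $y$ of $d_L$-diameter at most $Kd_L(x,y)$. This proves (a).

Assume (b). Each $r_v$ is continuous, since $d_V(r_v(x),r_v(y))\leq d_L(x,y)$. Let $\gamma$ be a path in $\partial X$ with endpoints in $Z_v$. Then $r_v\gamma$ is a path in $Z_v$ with the same endpoints, and its image lies in that of $\gamma$. Indeed, suppose $z\in\gamma$ and $r_v(z)\neq z$. Then $r_v(z)=p_e$, where $z$ lies in one side of $e$ and $Z_v$ lies in the other, so $\gamma$ passes through $p_e$ by Lemma \ref{sides}. It follows that $Z_v$ is linearly connected under the metric of (b), which equals $d_V$ on $Z_v$. This holds for every $v$, so Lemma \ref{nec} gives (c).
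\end{proof}

\section{A Badly Distorted Edge Group}\label{Ex}

We end by showing that (c) does not follow from the hypotheses of \cite[Theorem 1.1]{HM}. The group $P$ below is a standard example of doubly exponential distortion. A similar amalgam, with $P$ the Heisenberg group, is used for another purpose in the introduction of \cite{MS}.

\begin{example}\label{ex}
Let $H$ be the free group on $\alpha$ and $\beta$, and let
$$P=\langle c,s,t\mid scs^{-1}=c^2,\ tst^{-1}=s^2\rangle,\qquad G=H\ast_{[\alpha,\beta]=c}P.$$
Then $(G,\{P\})$ satisfies 1)--3) and has connected boundary. But for every visual metric on this boundary, no piecewise visual metric is linearly connected.
\end{example}
\begin{proof}
The group $P$ is obtained from $C=\langle c\rangle\cong\mathbb Z$ by two HNN extensions, so $C$ embeds in $P$. As the fundamental group of a hyperbolic torus with one cusp, $H$ is hyperbolic relative to $\langle[\alpha,\beta]\rangle$, with boundary a circle. By \cite[Theorem 0.1(2)]{Dah}, if $H$ is hyperbolic relative to $C$ and $C$ lies in a finitely generated group $P$, then $H\ast_CP$ is hyperbolic relative to $P$. So 1)--3) hold.

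These hypotheses always make $\partial X$ connected. For $x\neq y$, the union of the connected sets $Z_v$ along the chain from $x$ to $y$ is connected, and its closure contains $x$ and $y$.

Put $M=2^{2^n}$. Since $s^{2^n}=t^nst^{-n}$ and $c^M=s^{2^n}cs^{-2^n}$, we have $|c^M|_P\leq4n+3$. A path from $1$ to $c^M$ in the standard Cayley graph of $C$ visits more than $M$ elements, while a ball of radius $r$ in $P$ has at most $7^r$ elements. If $C$ were linearly connected in $P$, we would have $2^{2^n}\leq7^{K(4n+3)}$ for all $n$, which is false. So (c) fails, and by Theorem \ref{main} so does (b).
\end{proof}

\begin{remark}\label{QI}
{\rm Let $Y$ be the cusped space of $(H,\mathcal P_H)$, and let $C\in\mathcal P_H$ lie in $P\in\mathcal P$. Suppose, as in \cite[Theorem 6.1]{HM}, that the map $Y\to X$ induced by inclusion is a quasi-isometric embedding. Given $1\neq c\in C$, take the least $k$ with $|c|_P\leq2^k$. The vertices $(1,k)$ and $(c,k)$ are adjacent in $X$, so their distance in $Y$ is bounded. Hence $|c|_C=O(2^k)=O(|c|_P)$, and $C$ is undistorted in $P$.}
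\end{remark}

\end{document}
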